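\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\title{Reverse Mathematics of the Product of Two Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\cat}{{{}^\frown}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathsf{ATR}_0}}
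\newcommand{\CA}[1]{\ensuremath{#1\text{-}\mathsf{CA}_0}}
\newcommand{\AC}[1]{\ensuremath{#1\text{-}\mathsf{AC}_0}}
\newcommand{\Ztwo}{\ensuremath{\mathsf{Z}_2}}
\newcommand{\TYC}{\ensuremath{\mathsf{TYC}}}
\newcommand{\TYCcl}{\ensuremath{\mathsf{TYC}_{\mathrm{cl}}}}
\newcommand{\TYCmf}{\ensuremath{\mathsf{TYC}_{\mathrm{MF}}}}
\newcommand{\DKL}{\ensuremath{\mathsf{DKL}}}
\newcommand{\RKL}{\ensuremath{\mathsf{RKL}^{\exists}}}
\newcommand{\RT}{\ensuremath{\mathsf{RT}^2_2}}
\newcommand{\Ind}[1]{\ensuremath{\mathsf{I}{#1}}}

\begin{document}
\maketitle

\begin{abstract}\noindent
We analyze the theorem that the product of two compact spaces is compact, for all second-countable spaces definable in second-order arithmetic.
The theorem has an $\omega$-model in which \WKL\ fails, and together with \WKL\ it does not imply \ACA.
Nevertheless, its first-order part is Peano arithmetic, and with full induction it interprets all of second-order arithmetic.
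Its restriction to countably based MF spaces is a single sentence that is incomparable, on $\omega$-models, with each of \WKL, \ACA, \ATR, and \CA{\Pi^1_1}.
Its restriction to closed subsets of complete separable metric spaces is false in the arithmetical sets, yet it is provable in a system that is $\Pi^0_2$-conservative over primitive recursive arithmetic.
\end{abstract}

\section{Introduction}

Which set existence axioms are needed to prove that the product of two compact spaces is compact?
For metric spaces that come with a sequence of finite nets, \RCA\ is enough to produce such a sequence for the product~\cite[\S III.2]{Simpson}.
The question is harder when compactness has its topological meaning, that open covers have finite subcovers.
Dorais~\cite{Dorais} considered it for countable second-countable spaces and showed that the theorem is then provable in \ACA\ but not in \WKL.
His framework has since been applied to Noetherian spaces~\cite{Noetherian}, ordered spaces~\cite{Shafer}, the Ginsburg--Sands theorem~\cite{GS}, and regular spaces~\cite{Genovesi}.
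Uncountable nonmetrizable spaces have been studied through filters on countable partial orders, notably the MF spaces of Mummert and Simpson~\cite{Mummert,MummertSimpson}; see also~\cite{KanekoYokoyama}.

We treat all of these spaces at once.
Let \TYC\ be the scheme asserting that the product of any two compact second-countable spaces is compact, where the points of a space may be specified by any formula.
Let \TYCmf\ and \TYCcl\ be its instances for countably based MF spaces and for closed subsets of complete separable metric spaces.
We prove the following.
\begin{itemize}
\item On $\omega$-models, $\RCA+\TYC$ does not imply \WKL, and $\WKL+\TYC$ does not imply \ACA.
(Theorem~\ref{T:Weak}.)
\item \TYCmf\ fails in a $\beta$-model of \CA{\Pi^1_1}.
It is therefore incomparable with each of \WKL, \ACA, \ATR, and \CA{\Pi^1_1}.
(Example~\ref{E:MF}.)
\item In a model of $\RCA+\TYC$ with full induction, the $\Delta^0_2$-definable classes satisfy full second-order arithmetic \Ztwo.
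Over \ACA\ with full induction, \TYC\ is equivalent to \Ztwo.
(Theorem~\ref{T:Z2}.)
\item The first-order part of $\RCA+\TYC$ is exactly Peano arithmetic.
(Theorem~\ref{T:PA}.)
\item \TYCcl\ fails in $\omega$-models of \ACA\ and $\mathsf{ACA}_0^+$, but $\WKL+\RT+\TYCcl$ is $\Pi^0_2$-conservative over $\mathsf{PRA}$.
(Example~\ref{E:Closed} and Theorem~\ref{T:PRA}.)
\end{itemize}
So no system \CA{\Pi^1_k} proves the general theorem, although the theorem does not even yield the halting set.

There are precedents for parts of this behavior.
True $\Pi^1_1$ statements such as the graph minor theorem can be incomparable with the standard systems, but they hold in every $\omega$-model.
Closer to our results are the almost theorems of hyperarithmetic analysis of Barnes, Goh, and Shore~\cite{BGS,Shore}.
These are variants of Halin's theorem and weakened choice schemes, which are weak over \RCA\ and strong over \ACA.
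Normann and Sanders~\cite{NormannSanders} found a similar effect for uncountable covers in third-order arithmetic.
Here the effect occurs for a textbook theorem about countable covers.
Sources for the individual techniques are given where they are used.

\paragraph{Conventions.}
We follow Simpson~\cite{Simpson} for subsystems of second-order arithmetic and for metric spaces, and \RT\ is Ramsey's theorem for pairs and two colors.
Finite sets and strings are identified with their numerical codes.
As in~\cite{Dorais}, an \emph{enumerable set} is given by a nondecreasing sequence of finite sets, whose union need not exist.
A \emph{class} is a collection defined by a formula of second-order arithmetic.
Formulas may always contain set parameters.

\paragraph{Models.}
An $\omega$-model of \RCA\ is identified with a Turing ideal $M$.
A set is \emph{$M$-enumerable} if it is computably enumerable in a member of $M$.
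A total function $f$ is \emph{diagonally noncomputable} (DNC) if $f(n)\neq\varphi_n(n)$ whenever $\varphi_n(n)$ is defined.

\section{Second-Countable Spaces}

Once a countable subbase is fixed, a point can be represented by the set of indices of its subbasic neighborhoods.
This suggests the following definition.

\begin{definition}[\RCA]
A \emph{space} is a class $X$ of enumerable sets.
A finite set $a$ codes the basic open set $\set{x\in X: a\subseteq x}$.
A family $A$ of finite sets \emph{covers} $X$ if every $x\in X$ includes a member of $A$.
A family $W$ of pairs of finite sets \emph{covers} $X\times Y$ if for all $x\in X$ and $y\in Y$ there is $\seq{a,b}\in W$ with $a\subseteq x$ and $b\subseteq y$.
A space, or a product of two spaces, is \emph{compact} if each of its enumerable covers has a finite subcover.

The scheme \TYC\ states that if $X$ and $Y$ are compact spaces then $X\times Y$ is compact.
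\end{definition}

\noindent
This applies to any definable collection of points with a countable subbase for which membership is $\Sigma^0_1$.
In particular, it applies to the countable spaces of~\cite{Dorais}, to closed subsets of complete separable metric spaces, and to MF spaces.
(The points of $\mathrm{MF}(P)$ are the maximal filters on the countable partial order $P$, and $p\in P$ codes the set of points containing $p$.)
In these three cases, finite intersections of the usual basic open sets are uniformly enumerable unions of such sets.
Hence compactness in our sense is the Heine--Borel property for enumerable covers by the usual basic open sets, or by rectangles in a product.
The sentences \TYCcl\ and \TYCmf\ are thus consequences of \TYC.

For upper bounds we use the scheme \DKL, the definable K\"onig lemma.
It says that every class of binary strings which is closed under initial segments and has members of all lengths has an infinite path.
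The path is required to be a set.

\begin{proposition}[\RCA]\label{P:DKL}
\DKL\ implies \TYC.
In particular, \Ztwo\ proves \TYC.
For $k\geq1$, \AC{\Sigma^1_k} proves \TYC\ for $\Sigma^1_k$ spaces.
\end{proposition}

\begin{proof}
Suppose that $X$ and $Y$ are compact and that the pairs $\seq{a_m,b_m}$, $m\in\N$, cover $X\times Y$ with no finite subcover.
Let $T$ be the class of binary strings $\sigma$ for which there are $x\in X$ and $y\in Y$ such that, for all $m<|\sigma|$,
\[\sigma(m)=0\rightarrow a_m\nsubseteq x\qquad\text{and}\qquad\sigma(m)=1\rightarrow b_m\nsubseteq y.\]
By bounded $\Sigma^0_1$ comprehension, a point outside the first $n$ rectangles yields a member of $T$ of length $n$.
Let $z$ be a path through $T$.
No finite subset of $\set{a_m:z(m)=0}$ covers $X$, so this family misses some $x\in X$.
Likewise, $\set{b_m:z(m)=1}$ misses some $y\in Y$.
Then $\seq{x,y}$ lies in none of the rectangles, a contradiction.

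If $X$ and $Y$ are $\Sigma^1_k$, then so is $T$.
In \AC{\Sigma^1_k} we can choose one member of $T$ of each length and apply K\"onig's lemma to the initial segments of the chosen strings.
\end{proof}

\noindent
It follows that \AC{\Sigma^1_1} proves \TYCcl\ and that \AC{\Sigma^1_2} proves \TYCmf.

Over \WKL, the whole scheme reduces to a familiar statement about sets of reals.

\begin{proposition}[\WKL]
\TYC\ is equivalent to the scheme stating that any two disjoint compact subclasses of Cantor space are at positive distance.
\end{proposition}

\begin{proof}
For the forward direction, cover the product of the two classes by the rectangles given by pairs of incompatible strings, and take a finite subcover.

For the converse, let $X$, $Y$, $a_m$, $b_m$, and $T$ be as in the previous proof.
Let
\[K_x=\set{z\in2^\N:(\forall m)(a_m\subseteq x\rightarrow z(m)=1)}\]
and $K=\bigcup_{x\in X}K_x$.
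Define $L$ in the same way from $Y$, the sets $b_m$, and the value $0$.
The classes $K$ and $L$ are disjoint because the rectangles cover $X\times Y$.
They are at distance zero because $\sigma\cat111\cdots\in K$ and $\sigma\cat000\cdots\in L$ for all $\sigma\in T$.

It remains to see that $K$ and $L$ are compact; we treat $K$.
Let $O$ be an enumerable set of strings covering $K$.
Call a finite set $e$ \emph{good} if, for some $n$ above $e$, every string of length $n$ with value $1$ on $e$ extends a string enumerated into $O$ by stage $n$.
For $x\in X$, the weak K\"onig lemma applied to the closed set $K_x$ gives a good $e$ with $\bigcup_{m\in e}a_m\subseteq x$.
So these unions form an enumerable cover of $X$.
A finite subcover determines a finite part of $O$ which covers $K$.
\end{proof}

\section{Cone Avoidance}

\begin{theorem}\label{T:Weak}
Let $C$ be a noncomputable set.
\begin{enumerate}[\upshape(a)]
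\item There is a countable $\omega$-model of $\RCA+\TYC$ which contains neither $C$ nor a DNC function.
\item There is a countable $\omega$-model of $\WKL+\TYC$ which does not contain~$C$.
\end{enumerate}
\end{theorem}

\noindent
Since \WKL\ proves that DNC functions exist, it fails in the first model.
If $C$ is the halting set, then \ACA\ fails in the second.

We prove both parts together.
In case~(a), call a set \emph{small} if it computes neither $C$ nor a DNC function.
In case~(b), call it \emph{small} if it does not compute $C$.
The plan is to remove each counterexample to \TYC\ by adding a small cover of one factor with no finite subcover.
The compactness of the other factor is what keeps this cover small.
For the two halves of a Dedekind cut, this is akin to the quasi-minimality of the halves of a Kalimullin pair~\cite{Kalimullin}.

We begin with a general forcing lemma.
Let $M$ be a Turing ideal of small sets, let $S\subseteq\N$ be arbitrary, and let $\mathcal E$ be a nonempty family of $M$-enumerable sets.
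Assume the following.
\begin{itemize}
\item[$(*)$] For every $E\in\mathcal E$ and every $M$-enumerable family $R$ of finite sets, either $E\cap S$ includes a member of $R$, or some $E'\in\mathcal E$ with $E'\subseteq E$ includes no member of $R$.
\end{itemize}
A \emph{condition} is a pair $(s,E)$, where $s$ is a finite sequence from $S$ and $E\in\mathcal E$.
It is extended by appending elements of $E\cap S$ to $s$ and shrinking $E$ within $\mathcal E$.
An infinite sequence $G$ \emph{satisfies} $(s,E)$ if it begins with $s$ and all its later entries belong to $E$.

\begin{lemma}\label{L:Force}
Let $Z\in M$ and let $\Phi$ be a Turing functional.
Every condition has an extension such that, for every $G$ satisfying the extension, $\Phi^{G\oplus Z}$ is not $C$ and, in case~\textup{(a)}, is not a DNC function.
\end{lemma}

\begin{proof}
Given $(s,E)$, write $\Phi_t(n)$ for the computation with oracle $(s\cat t)\oplus Z$.
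Apply $(*)$ to the family of sets $\operatorname{ran}t\cup\operatorname{ran}t'$ such that $\Phi_t(n)$ and $\Phi_{t'}(n)$ halt with different values for some $n$.
In the first alternative, one of $t,t'$ gives a value other than $C(n)$, and we append it to $s$.
In the second alternative, pass to $(s,E')$.
Suppose $G$ satisfies this condition and $\Phi^{G\oplus Z}$ is total.
Then we can compute $\Phi^{G\oplus Z}(n)$ by searching for any $t$ with entries in $E'$ such that $\Phi_t(n)$ halts.
So $\Phi^{G\oplus Z}$ belongs to $M$ and differs from $C$.

In case~(a), call the resulting condition $(s,E)$ again, and apply $(*)$ to the family of sets $\operatorname{ran}t$ such that $\Phi_t(n)$ and $\varphi_n(n)$ halt with the same value for some $n$.
In the first alternative, append $t$.
In the second, pass to $(s,E')$.
If $\Phi^{G\oplus Z}$ were total for some $G$ satisfying this condition, then the same search as above would produce a DNC function in $M$.
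\end{proof}

The first application is a version of Spector's upper bound construction~\cite{Spector}.

\begin{lemma}\label{L:Bound}
Every countable Turing ideal of small sets has a small upper bound.
\end{lemma}

\begin{proof}
List the ideal $M$ as $Z_0,Z_1,\dots$, let $S=\N$, and let $\mathcal E$ consist of the sets
\[E_m=\set{\seq{n,k,v}:n\geq m\lor v=Z_n(k)}.\]
Property $(*)$ is trivial.
Build a descending sequence of conditions in which $m$ tends to infinity, each triple $\seq{n,k,Z_n(k)}$ is appended infinitely often, and Lemma~\ref{L:Force} is applied to every functional.
The resulting sequence $G$ is small.
For each $n$, a tail of $G$ lists all the correct triples $\seq{n,k,v}$ and no incorrect ones, so $G$ computes $Z_n$.
\end{proof}

A \emph{task} is a pair $(p,\mathcal C)$, where $p\subseteq\N$ and $\mathcal C$ is a set of finite families of finite sets.
A \emph{solution} of the task is a sequence $G$ of finite sets such that:
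\begin{itemize}
\item no entry of $G$ is a subset of $p$;
\item for each $j\notin p$ there is $F\in\mathcal C$ such that $a\cup\set j$ is an entry of $G$ for every $a\in F$.
\end{itemize}
There are only continuum many tasks, and the definition of a solution does not refer to any model.

\begin{lemma}\label{L:Task}
Let $M$ be a Turing ideal of small sets, and let $X$ and $Y$ be arbitrary collections of $M$-enumerable sets.
Suppose that $X$ and $Y$ are compact with respect to $M$-enumerable covers, but that $X\times Y$ is not.
Then there is a task with the following properties.
\begin{enumerate}[\upshape(i)]
\item Every solution enumerates a cover of $X$ with no finite subcover.
\item For every $Z\in M$ there is a solution $G$ such that $G\oplus Z$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be an $M$-enumerable cover of $X\times Y$ with no finite subcover.
Choose $\seq{x_n,y_n}\in X\times Y$ outside its first $n$ rectangles.
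Along a subsequence, the characteristic functions of $x_n$ and $y_n$ converge pointwise to those of sets $p$ and $q$, which need not belong to $M$.
We record three facts.
\begin{enumerate}[(1)]
\item No $\seq{a,b}\in W$ has $a\subseteq p$ and $b\subseteq q$.
Such a rectangle would contain infinitely many of the points $\seq{x_n,y_n}$.
\item Every $M$-enumerable cover of $X$ has a member included in $p$, and likewise for $Y$ and $q$.
Indeed, some member of a finite subcover is included in infinitely many terms of the convergent subsequence.
\item No $x\in X$ is included in $p$.
Indeed, $\set{b:(\exists a\subseteq x)(\seq{a,b}\in W)}$ is an $M$-enumerable cover of $Y$.
By~(2), there is $\seq{a,b}\in W$ with $a\subseteq x$ and $b\subseteq q$, and $a\nsubseteq p$ by~(1).
\end{enumerate}

Let $\mathcal C$ be the set of finite covers of $X$, and consider the task $(p,\mathcal C)$.
A solution covers $X$ by~(3), and it has no finite subcover by~(2).
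This proves~(i).

For~(ii), let $S$ be the set of finite sets not included in $p$.
Let $\mathcal E$ be the family of $M$-enumerable covers of $X$ which are closed under finite supersets.
This family is closed under binary intersections.
For any set $y$, let
\[W[y]=\set{a:(\exists\seq{a',b}\in W)(a'\subseteq a\land b\subseteq y)}.\]
Then $W[y]\in\mathcal E$ for each $y\in Y$, and $W[q]\subseteq S$ by~(1).

To verify $(*)$, let $E$ and $R$ be given.
Let $B$ be the $M$-enumerable family of finite sets $b$ such that $E\cap W[b]$ includes a member of $R$.
If $B$ covers $Y$, then by~(2) some $b\in B$ is included in $q$, so $E\cap S$ includes a member of $R$.
Otherwise, let $y\in Y$ be missed by $B$.
Every finite subset of $W[y]$ is a subset of $W[b]$ for some finite $b\subseteq y$.
Hence $E'=E\cap W[y]$ includes no member of $R$.

Given a condition $(s,E)$ and $j\notin p$, we can take a finite subcover $F\subseteq E$ and append the sets $a\cup\set j$, $a\in F$, all of which lie in $E\cap S$.
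Build a descending sequence of conditions which does this infinitely often for each $j\notin p$, and which applies Lemma~\ref{L:Force} to every functional.
The resulting sequence $G$ is infinite, since $X$ is nonempty and so $p\neq\N$ by~(3).
It is a solution, and $G\oplus Z$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Weak}]
First assume the continuum hypothesis, and list all tasks in order type $\omega_1$.
We define small sets $Z_\alpha$, $\alpha<\omega_1$, of nondecreasing Turing degrees.
Let $Z_0=\varnothing$, and use Lemma~\ref{L:Bound} at limit stages.
If the $\alpha$-th task has a solution $G$ such that $G\oplus Z_\alpha$ is small, let $Z=G\oplus Z_\alpha$ for one such $G$.
Otherwise let $Z=Z_\alpha$.
In case~(a), let $Z_{\alpha+1}=Z$.
In case~(b), let $Z_{\alpha+1}\geq_T Z$ be a set that does not compute $C$ but computes a path through every infinite $Z$-computable binary tree.
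Such a set exists by the cone avoidance basis theorem~\cite{JockuschSoare}.

Let $M$ be the ideal generated by the $Z_\alpha$.
All its members are small, and in case~(b) it satisfies \WKL.
Suppose that $X,Y$ is a counterexample to \TYC\ in $M$, and let $\alpha$ be the index of the task given by Lemma~\ref{L:Task}.
By~(ii), applied to $Z_\alpha$, a solution was put into $M$ at stage $\alpha+1$.
By~(i), $X$ is not compact in $M$, a contradiction.
So $M$ satisfies \TYC, and any countable elementary submodel is as required.

In general, carry out this argument in $L[C]$, where the continuum hypothesis holds.
The properties claimed for the resulting countable model are absolute.
\end{proof}

The restriction to finitely many factors is essential.
Let $f:\N\to\N$ be one-to-one and give $X_n=\set0\cup\set{s+1:f(s)=n}$ the discrete topology.
Finitely many of the open sets $\set{x:x(f(s))=0}$ never cover $\prod_nX_n$, and a point outside all of them computes the range of $f$.

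\section{Closed Sets and MF Spaces}

Both counterexamples in this section come from one construction.
As in Dorais's example~\cite[\S8]{Dorais}, the two factors take turns in securing their compactness.
Here, each turn uses a stronger oracle than the last.

Fix functions $c_0,c_1,\ldots\in\N^\N$ such that $c_{t+1}$ computes the Turing jump of $c_t$, uniformly in $t$.
Let $M$ be the ideal they generate.
Define $c(\seq{t,j})=c_t(j)$, using a pairing function with $\seq{t,j}\geq t$.
Then $c\notin M$, but $c_t$ computes $c\res t$ uniformly.
For a finite or infinite sequence $u$, let $2u$ be the result of doubling every entry.

We define numbers $0=k_0<k_1<\cdots$, points $x_n\in\N^\N\cap M$, and functions $p_0,p_1$.
Suppose that $k_n$, $p_0\res k_n$, and $p_1\res k_n$ are given, and let $i$ be the parity of $n$.
Put
\[x_n=(p_i\res k_n)\cat2c_{k_n}.\]
Let $k_{n+1}>k_n$ be least with the following property: for all $e,m\leq n$, if the $e$-th $c_m$-enumerable set of strings contains an initial segment of $x_n$, then it contains one of length at most $k_{n+1}$.
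For $k_n\leq t<k_{n+1}$, put
\[p_i(t)=x_n(t),\qquad p_{1-i}(t)=2\ulcorner c\res t\urcorner+1,\]
where $\ulcorner\sigma\urcorner$ is the code of $\sigma$.
Finally, let $X_i=\set{x_n:n\equiv i\pmod2}$, regarded as a subspace of Baire space.

\begin{lemma}\label{L:Turns}
With respect to $M$-enumerable covers, $X_0$ and $X_1$ are compact and $X_0\times X_1$ is not.
Moreover, there is a Turing functional $\Psi$ such that $\Psi^{c_{|\rho|}}(\rho,i)$ halts for every string $\rho$ and $i<2$, and has value $1$ exactly when $\rho=p_i\res k_n$ for some $n\equiv i\pmod 2$.
Consequently,
\[X_i=\set{\rho\cat2c_{|\rho|}:\Psi^{c_{|\rho|}}(\rho,i)=1}.\]
\end{lemma}

\begin{proof}
Suppose the $e$-th $c_m$-enumerable set of strings covers $X_i$.
Take $n\geq e,m$ of parity $i$.
The cover contains an initial segment of $x_n$ of length at most $k_{n+1}$.
This is an initial segment of $p_i$, and hence of every $x_{n'}\in X_i$ with $n'\geq n$.
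Only finitely many points remain to be covered.

Consider all pairs of strings which have even entries at some common position.
They cover $X_0\times X_1$, because each $x_n$ is eventually even.
But $p_0(t)$ and $p_1(t)$ are never both even, and $\seq{x_{2n},x_{2n+1}}$ agrees with $\seq{p_0,p_1}$ below $k_{2n}$.
So there is no finite subcover.

Given the construction up to $k_n$, the jump of $c_{k_n}$ finds $k_{n+1}$, since $m\leq n\leq k_n$.
When $k_n<t$, this jump is uniformly computable from $c_t$.
Hence $c_t$ uniformly computes $p_0\res t$, $p_1\res t$, and the list of all $k_n\leq t$.
This gives $\Psi$.
\end{proof}

\begin{example}\label{E:Closed}
\emph{Two compact closed subsets of Baire space with a noncompact product, in the sets computable from some $\varnothing^{(\beta)}$, $\beta<\lambda$, for any computable limit ordinal $\lambda$.}

Fix a notation for $\lambda$, with fundamental sequence $\beta_0<\beta_1<\cdots$.
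The sets $\varnothing^{(\beta_t)}$ are uniformly $\Pi^0_2$ singletons~\cite[\S II.4]{Sacks}.
Adjoining least Skolem functions, we obtain uniformly computable trees $T_t$ such that $T_t$ has a unique path $c_t$, uniformly Turing equivalent to $\varnothing^{(\beta_t)}$.
The join $c$ is then the unique path through a computable tree $T$.
Apply the construction to these functions.

Let $C_i$ be the set of $x\in\N^\N$ satisfying the following two conditions.
\begin{enumerate}[(a)]
\item Each odd value $x(t)$ equals $2\ulcorner\sigma\urcorner+1$ for some $\sigma\in T$ of length $t$, and all the strings $\sigma$ arising in this way are compatible.
\item Suppose $\rho\cat2u$ is an initial segment of $x$, where $u$ is nonempty and $\rho$ is empty or ends in an odd number.
Then $u\in T_{|\rho|}$, and $\Psi^u(\rho,i)$ does not halt within $|u|$ steps with a value other than $1$.
\end{enumerate}
This is a closed set with a computable code.

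We claim that $C_i\cap M=X_i$.
Each $x_n\in X_i$ satisfies~(a).
It satisfies~(b) because the relevant initial segments have $\rho=p_i\res k_m$ and $u\subseteq c_{k_m}$ for some $m\leq n$ of parity $i$.
Conversely, let $x\in C_i\cap M$.
If $x$ had infinitely many odd values, it would compute $c$ by~(a).
So $x=\rho\cat2u$, where $u$ is infinite and $\rho$ is empty or ends in an odd number.
By~(b), $u=c_{|\rho|}$ and $\Psi^u(\rho,i)=1$, so $x\in X_i$.

By Lemma~\ref{L:Turns}, \TYCcl\ fails in $M$.
For $\lambda=\omega$, the model $M$ consists of the arithmetical sets.
For $\lambda=\omega^2$, it is closed under the $\omega$-jump and so satisfies $\mathsf{ACA}_0^+$.
\end{example}

\begin{example}\label{E:MF}
\emph{Two compact MF spaces with a noncompact product, in the minimum $\beta$-model of \CA{\Pi^1_1}.}

Let $c_t$ be the characteristic function of the $t$-th hyperjump of $\varnothing$.
Then $M$ is the minimum $\beta$-model of \CA{\Pi^1_1}~\cite[\S VII.1]{Simpson}.
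The relation ``$Z=\mathcal O^Y$'' is $\Pi^1_1$, since it says that $Z\subseteq\mathcal O^Y$ and that $Z$ satisfies the arithmetical closure conditions defining $\mathcal O^Y$.
As $Y$ is uniformly computable from $\mathcal O^Y$, the relation ``$u=c_t$'' is also $\Pi^1_1$.
By Lemma~\ref{L:Turns}, each $X_i$ is therefore $\Pi^1_1$.

Fix $i$.
For a finite or infinite sequence $\nu$ of codes of pairs, let $\pi(\nu)$ be its sequence of first coordinates.
Take a nonempty computable tree $T$ such that $x\in X_i$ if and only if no path $h$ through $T$ has $\pi(h)=x$.
For $x\in M$, this equivalence remains true when $h$ is restricted to the $\beta$-model $M$.

Mummert and Simpson~\cite{MummertSimpson} use such trees to represent coanalytic sets as closed subsets of MF spaces.
We modify their idea so that the remaining points form a compact set.
Let $P_i$ have an element $N_\rho$ for each string $\rho$ and an element $B_{\nu,k}$ for each $\nu\in T$ and $k\in\N$.
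The order consists of the following relations:
\begin{align*}
N_{\rho'}\leq N_\rho&\iff\rho\subseteq\rho',\\
B_{\nu,k}\leq N_\rho&\iff\rho\subseteq\pi(\nu),\\
B_{\nu',k'}\leq B_{\nu,k}&\iff(\nu'=\nu\land k'\geq k)\lor(\exists j\geq k)(\nu\cat\seq j\subseteq\nu').
\end{align*}
This is a computable partial order.
We now work in $M$.
For $\nu\in T$, for a path $h$ through $T$, and for $x\in\N^\N$, let $F_\nu$, $G_h$, and $H_x$ be the filters generated by
\[\set{B_{\nu,k}:k\in\N},\qquad\set{B_{h\res n,0}:n\in\N},\qquad\set{N_{x\res n}:n\in\N},\]
respectively.

\begin{claim}
The maximal filters on $P_i$ are the $F_\nu$, the $G_h$, and the $H_x$ with $x\in X_i$.
\end{claim}

\begin{proof}
The nodes $\nu$ such that a given filter contains some $B_{\nu,k}$ form a chain.
If this chain is empty, the filter is included in some $H_x$.
If it has a longest member $\nu$, the filter is included in $F_\nu$.
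Otherwise its union is a path $h$, and the filter is included in $G_h$.

Among the listed filters, only $F_\nu$ contains $B_{\nu,k}$ for all $k$, and only $G_h$ contains $B_{h\res n,0}$ for all $n$.
So these filters are maximal.
Each $F_\nu$ contains only finitely many $N_\rho$.
Hence the only proper inclusions among the listed filters are $H_x\subset G_h$ for $x=\pi(h)$.
\end{proof}

\begin{claim}
$\mathrm{MF}(P_i)$ is compact.
\end{claim}

\begin{proof}
Let $A\subseteq P_i$ be a cover.
By Lemma~\ref{L:Turns}, finitely many members of $A$ cover the points $H_x$.
For $\nu\in T$, let $k(\nu)$ be least such that $B_{\nu,k(\nu)}$ lies below a member of $A$.
This exists because $F_\nu$ is covered.
Consider the finitely branching tree
\[S=\set{\nu\in T:(\forall n<|\nu|)(\nu(n)<k(\nu\res n))}.\]
For each path $h$ through $T$ the point $G_h$ is covered, so $k(h\res n)=0$ for some $n$.
Thus $S$ has no path, and it is finite by K\"onig's lemma.
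Every $F_\nu$ and every $G_h$ contains $B_{\mu,k(\mu)}$, where $\mu$ is the longest initial segment of $\nu$ or $h$ in $S$.
So finitely many members of $A$ cover these points as well.
\end{proof}

Transfer the cover of $X_0\times X_1$ from Lemma~\ref{L:Turns} to the rectangles $N_\rho\times N_{\rho'}$, and add $B_{\varnothing,0}\times N_\varnothing$ and $N_\varnothing\times B_{\varnothing,0}$.
The two added rectangles cover exactly the pairs which are not of the form $\seq{H_x,H_y}$.
We obtain a cover of $\mathrm{MF}(P_0)\times\mathrm{MF}(P_1)$ with no finite subcover.
\end{example}

\section{Comprehension and Induction}

The strength that Theorem~\ref{T:Weak} denies to \TYC\ appears one Turing jump higher.
Call a class $D\subseteq\N$ \emph{piecewise coded} if each initial segment $D\res n$ of its characteristic function exists as a string.

\begin{lemma}[$\RCA+\TYC$]\label{L:Cut}
Every piecewise coded class is $\Delta^0_2$.
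\end{lemma}

\begin{proof}
For a binary string $\sigma$, put
\[\ell_\sigma=\sum_{k<|\sigma|}2\sigma(k)3^{-k-1},\qquad r_\sigma=\ell_\sigma+3^{-|\sigma|}.\]
Given a piecewise coded class $D$, define classes of rationals by
\[L=\set{q:(\exists n)(q<\ell_{D\res n})},\qquad R=\set{q:(\exists n)(q>r_{D\res n})}.\]
The intervals $[\ell_\sigma,r_\sigma]$ for distinct strings of length $n$ are at least $3^{-n}$ apart.
So $D\res n$ is the unique $\sigma$ of length $n$ such that $\ell_\sigma-3^{-n-1}\in L$ and $r_\sigma+3^{-n-1}\notin L$.
It therefore suffices to show that $L$ is $\Sigma^0_1$ or $\Pi^0_1$.

If some rational $s$ lies in neither $L$ nor $R$, then $L=\set{q:q<s}$.
Assume, then, that $L$ and $R$ partition the rationals.
Topologize $L$ by the rational rays $(-\infty,s)$ and $R$ by the rational rays $(s,\infty)$.
The rectangles $(-\infty,s)\times(s,\infty)$ cover $L\times R$.
Given finitely many values of $s$, choose $q\in L$ and $q'\in R$ so close that at most one of these values lies between them.
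If one does, use it to replace $q$ or $q'$, according to whether it is in $L$ or $R$.
The resulting pair lies in none of the given rectangles.
So $L\times R$ is not compact.

By \TYC, one of the factors is not compact.
A cover of $L$ with no finite subcover consists of rays $(-\infty,s)$ with $s\in L$, so such a cover enumerates $L$.
Similarly, if $R$ is not compact, then $R$ is $\Sigma^0_1$ and $L$ is $\Pi^0_1$.
\end{proof}

\begin{theorem}\label{T:Z2}
In every model of $\RCA+\TYC$ with full induction, the $\Delta^0_2$ classes form a model of \Ztwo.
This theory therefore has the same $\Pi^1_1$ consequences as \Ztwo.
Over \ACA\ with full induction, \TYC\ is equivalent to \Ztwo.
\end{theorem}

\begin{proof}
By full induction every class of numbers is piecewise coded, and hence $\Delta^0_2$.
Quantifiers over $\Delta^0_2$ classes can be replaced by quantifiers over their indices and set parameters.
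So the $\Delta^0_2$ classes satisfy full comprehension and induction.
They include all sets, and under \ACA\ they are all sets.
The converse assertions follow from Proposition~\ref{P:DKL}.
\end{proof}

\noindent
This also works level by level.
Under full induction, if $D$ is $\Delta^1_k$ then $L$ and $R$ are $\Sigma^1_k$.
So over \ACA\ with full induction, \TYC\ for $\Sigma^1_k$ spaces lies between $\Delta^1_k$ comprehension and $\Sigma^1_k$ choice.

We next determine what \TYC\ proves about numbers when no induction is added.

\begin{example}\label{E:Induction}
\emph{A failure of \TYC\ from a failure of \Ind{\Sigma^0_2}.}

Work in \RCA.
Let $\theta$ be $\Pi^0_1$, and suppose that $(\exists n)\theta(\ell,n)$ holds for $\ell=0$, is preserved by successor, and fails for $\ell=a$.
Let $J$ be the class of $\ell$ for which there is a $b$ with
\[(\forall k\leq\ell)(\exists n\leq b)\theta(k,n).\]
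The displayed formula is $\Pi^0_1$ by $\Sigma^0_1$ bounding, so for $\ell\in J$ there is a least such $b$, which we call $g(\ell)$.
Then $J$ is a cut below $a$, and $g$ is nondecreasing.
Also $g$ is unbounded, since otherwise $J$ would be $\Pi^0_1$.

Topologize $\set{0,\dots,a}\times(\N\cup\set\infty)$ by the sets $\set{\seq{\ell,n}}$ and $\set\ell\times(n,\infty]$, for $n\in\N$.
Consider the disjoint subspaces
\[X=J\times\set\infty,\qquad Y=\set{\seq{\ell,g(\ell)}:\ell\in J}\cup\set{\seq{\ell,\infty}:\ell\leq a,\ \ell\notin J}.\]
Products of disjoint basic open sets cover $X\times Y$.
Finitely many of them cannot contain the pair $\seq{\seq{\ell,\infty},\seq{\ell,g(\ell)}}$ when $g(\ell)$ is large enough.
So $X\times Y$ is not compact.

By strong $\Sigma^0_1$ bounding, for a finite set of points and an enumerable family $A$ of basic open sets, some finite subfamily covers all of those points that $A$ covers.
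Hence $X$ is compact.
Now let $A$ cover $Y$, and choose a finite $A_0\subseteq A$ that covers every $\seq{\ell,\infty}$ covered by $A$.
The $\ell\leq a$ for which $A_0$ misses $\seq{\ell,\infty}$ form a finite subset of $J$.
Choose $\ell_0\in J$ above this subset such that $g(\ell_0)$ exceeds every number mentioned in $A_0$.
Then $A_0$ covers all points of $Y$ with first coordinate above $\ell_0$.
The other points of $Y$ lie in the finite set $\set{0,\dots,\ell_0}\times\set{0,\dots,g(\ell_0)}$.
So $Y$ is compact too.
\end{example}

\begin{theorem}\label{T:PA}
$\RCA+\TYC$ proves induction for all arithmetical formulas, and $\ACA+\TYC$ is $\Pi^1_2$-conservative over \ACA.
Hence both theories have Peano arithmetic as their first-order part.
\end{theorem}

\begin{proof}
By Example~\ref{E:Induction}, \TYC\ implies \Ind{\Sigma^0_2}.
So every $\Sigma^0_2$ class is piecewise coded, and it is $\Delta^0_2$ by Lemma~\ref{L:Cut}.
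It follows, one quantifier at a time, that every arithmetical class is $\Sigma^0_2$ in suitable parameters.
This gives arithmetical induction.

For conservation, we use the usual construction of rather classless models~\cite[\S2.2]{KossakSchmerl}.
Suppose \ACA\ is consistent with $(\exists A)(\forall B)\theta(A,B)$, where $\theta$ is arithmetical.
Then there is a countable model $N_0$ of Peano arithmetic, in the language with a predicate $A$, such that $\theta(A,B)$ holds for all definable $B$.
By the conservative form of the MacDowell--Specker theorem~\cite[\S2.2]{KossakSchmerl}, every countable model of Peano arithmetic in this language has a proper countable elementary end extension in which every definable set has a definable trace on the original model.

Iterate this to get a continuous chain $\seq{N_\alpha}_{\alpha<\omega_1}$ with union $N$.
By induction on the stage at which its parameters appear, every definable subset of $N$ has a trace on $N_\alpha$ that is definable in $N_\alpha$.
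With its definable sets, $N$ is a model of $\ACA+(\forall B)\theta(A,B)$.
By Proposition~\ref{P:DKL}, it is enough to check \DKL\ in this model.

Let $T$ be any collection of binary strings of $N$ that is closed under initial segments and has members of all lengths.
For each limit $\alpha$, choose $\sigma_\alpha\in T$ with length above $N_\alpha$.
The set $\set{n\in N_\alpha:\sigma_\alpha(n)=1}$ is defined in $N_\alpha$ by a formula with parameters from an earlier model in the chain.
By Fodor's lemma and the countability of these models, the same formula and parameters occur for unboundedly many $\alpha$.
They define a subset of $N$ which agrees with $\sigma_\alpha$ on $N_\alpha$ for all these $\alpha$.
This set is a path through $T$.
\end{proof}

\section{Finitistic Reducibility}

For closed subsets of complete metric spaces, even the first-order strength just found disappears.

\begin{theorem}\label{T:PRA}
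$\WKL+\RT+\TYCcl$ is $\Pi^0_2$-conservative over \Ind{\Sigma_1}, and hence over $\mathsf{PRA}$.
\end{theorem}

\noindent
For $\WKL+\RT$ this is due to Patey and Yokoyama~\cite{PateyYokoyama}.
We derive \TYCcl\ from a strengthening of Flood's Ramsey-type K\"onig lemma~\cite{Flood}, and we then construct cuts satisfying this principle.

\begin{definition}[\RCA]
Given a set $S$ of pairs of strings, a binary string $\sigma$ is \emph{witnessed} if there is $f:\N\to\N$ such that $\seq{\sigma,f\res m}\in S$ for all $m$.
The principle \RKL\ says the following for every $S$.
If there are arbitrarily long witnessed strings, then there are an infinite set $H$ and $i<2$ such that, for every $n$, some witnessed $\sigma$ of length at least $n$ has $\sigma(h)=i$ for all $h\in H$ below $n$.
\end{definition}

\begin{proposition}[\WKL]\label{P:RKL}
\RKL\ implies \TYCcl.
\end{proposition}

\begin{proof}
Let $C$ and $D$ be compact closed subsets of complete separable metric spaces with dense sequences $\seq{a_j}$ and $\seq{b_j}$.
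Suppose that the products of balls $U_m\times V_m$ cover $C\times D$ with no finite subcover.

A \emph{name} for a point $x$ of the first space is a function $u$ with $d(x,a_{u(k)})\leq2^{-k}$ for all $k$.
It is \emph{frugal} if $d(x,a_j)\geq2^{-k-1}$ whenever $j<u(k)$.
Every point has a frugal name: approximate each $d(x,a_j)$ to within $2^{-k-2}$, and let $u(k)$ be the first $j$ for which the approximation is at most $3\cdot2^{-k-2}$.
We use the same terms in the second space.

Define a tree $T$ of pairs $\seq{u,v}$ of strings of equal length.
Exclude a pair of length $n$ if $n$ steps of computation verify one of the following for some $k,l,m<n$:
\begin{itemize}
\item $d(a_{u(k)},a_{u(l)})>2^{-k}+2^{-l}$, or the analogous inequality for $v$;
\item the closed $2^{-k}$-ball about $a_{u(k)}$ is formally inside a ball enumerated into the complement of $C$, or the analogous statement for $v$ and $D$;
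\item the closed $2^{-k}$-balls about $a_{u(k)}$ and $b_{v(k)}$ are formally inside $U_m$ and $V_m$.
\end{itemize}
Here the closed $\varepsilon$-ball about $a'$ is formally inside $B(a,r)$ if $d(a,a')+\varepsilon<r$.
If $\seq{x,y}\in C\times D$ lies outside the first $n$ rectangles, then any names for $x$ and $y$ restrict to a node of $T$ of length $n$.
By completeness, a path through $T$ would name a point of $C\times D$ outside all the rectangles.
So $T$ has no path.

Call a string $s$ \emph{dead} if $T$ has no node $\seq{u,v}$ of length $|s|$ with $u(k),v(k)\leq s(k)$ for all $k<|s|$.
By the bounded K\"onig lemma, every function has a dead initial segment.

Consider the binary strings $\sigma$ for which some $\seq{x,y}\in C\times D$ outside the first $|\sigma|$ rectangles has frugal names $u,v$ with
\[(\forall k<|\sigma|)(\sigma(k)=0\leftrightarrow v(k)\leq u(k)).\]
This property consists of existential function quantifiers followed by a $\Pi^0_1$ formula.
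So these are the witnessed strings for a suitable $S$, and they have all lengths.
Let $H=\set{h_0<h_1<\cdots}$ and $i$ be given by \RKL.
We treat $i=0$; for $i=1$, exchange the roles of the two spaces below.

The open sets
\[O_s=\bigcap_{k<|s|}B(a_{s(k)},2^{-h_k-1}),\qquad s\text{ dead},\]
cover the first space.
So for some $n$, those with $|s|\leq n$ cover $C$.
Take a witnessed $\sigma$ of length at least $h_n$ which vanishes at $h_0,\dots,h_{n-1}$, and let $x,y,u,v$ correspond to it.
Choose a dead $s$ with $|s|\leq n$ and $x\in O_s$.
By frugality and the choice of $\sigma$, we have $v(h_k)\leq u(h_k)\leq s(k)$ for $k<|s|$.
Since $h_k\geq k$, the functions $k\mapsto u(h_k)$ and $k\mapsto v(h_k)$ are names for $x$ and $y$.
Their restrictions to $|s|$ form a node of $T$, which contradicts the fact that $s$ is dead.
\end{proof}

The cuts will be built from large finite sets, following~\cite{KirbyParis,PateyYokoyama}.
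Our notion of largeness is a variant of $\omega^d$-largeness, and Lemma~\ref{L:Homog} is related to the grouping arguments of~\cite{PateyYokoyama,KY}.
The extra work consists in supplying witnesses for unboundedly many strings at once.

Fix a countable model $N$ of \Ind{\Sigma_1} and a nonstandard $a\in N$.
Finite objects are understood in the sense of $N$.
Put $E(r)=k^{k(r+1)}$, where $k=r^{5r}$.
By the finite Ramsey theorem, every coloring of the pairs from a set of size $E(r)$ with $r^{5r}$ colors has a homogeneous set of size $r+1$.

\begin{definition}
A \emph{scaffold} of height $d$ is a finite rooted tree whose nodes are numbers above $a$, with the root at level $0$ and all leaves at level $d$.
Each node must be smaller than its descendants, and if $\mu<\nu$ are siblings then all descendants of $\mu$ must be smaller than $\nu$.
We write $Y_\nu$ for the set of proper descendants of $\nu$.

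A scaffold is \emph{full} if every nonleaf $r$ has at least $r$ children.
It is \emph{wide} if every nonleaf $r$ has at least $E(r)$ children, all of them at least $E(r)$.
A finite set of numbers above $a$ is \emph{large} if it includes a full scaffold of nonstandard height.
\end{definition}

We use four simple facts.
\begin{enumerate}[(F1)]
\item Large sets exist.
For each standard $d$, every number above $a$ is the root of a full scaffold of height $d$.
This follows by external induction on $d$, using \Ind{\Sigma_1} to line up the subtrees.
Now apply $\Sigma_1$ overspill.
\item Every large set contains a number $r$ and a large subset above $E(r)$.
Full scaffolds with root $r$ and heights $1$, $2$, $3$ reach at least $2r$, $2^r$, and a tower of $r$ twos, respectively.
The last of these exceeds $E(r)$ because $r$ is nonstandard.
So we may take the root and the subtree at its second child.
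\item The leaves of a full scaffold of nonstandard height form a large set.
In fact, the leaves of a full scaffold of height at least $2d$ include a full scaffold of height $d$.
For the induction step, use a leaf $r$ below the first child as the new root.
The second child has more than $r$ children, and the induction hypothesis applies to their subtrees.
\item A full scaffold of height $d$ can be \emph{contracted} to any nonempty finite set $L$ of levels below $d$.
Keep just one child of each nonleaf whose level is outside $L$, and then omit those nonleaves.
The result is a full scaffold of height $|L|$, and any two of its leaves had their meet at a level in $L$.
\end{enumerate}

\begin{lemma}\label{L:Fusion}
Let $Z$ be large, and let $P(r,Y)$ be a $\Sigma_1$ relation which is preserved on passing to nonempty subsets of $Y$.
Suppose that for every large $Y\subseteq Z$ and every $r<\min Y$ there is a large $Y'\subseteq Y$ with $P(r,Y')$.
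Then $Z$ includes a wide scaffold of nonstandard height $d$, with $2^d\leq a$, in which $P(\nu,Y_\nu)$ holds for every nonleaf $\nu$.
\end{lemma}

\begin{proof}
We show by external induction on standard $d$ that every large $Y\subseteq Z$ includes such a scaffold of height $d$.
The case $d=0$ is trivial.
For the step, use (F2) and the hypothesis to find $r\in Y$ and a large $Y'\subseteq Y$ above $E(r)$ with $P(r,Y')$.
A full scaffold witnessing that $Y'$ is large supplies a finite sequence of $E(r)$ successive large subsets of $Y'$.
Each includes a scaffold of height $d$ of the required kind.
By $\Sigma_1$ collection we can choose these scaffolds within $N$ and attach them to $r$.
Finally, $\Sigma_1$ overspill gives a nonstandard $d$.
\end{proof}

\begin{lemma}\label{L:Homog}
Consider a wide scaffold with root $r$ and height $d\leq r$.
Let $c$ color its pairs of leaves with at most $r$ colors, and let $e$ color its leaves with at most $r^{3r}$ colors.
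By deleting subtrees, we can obtain a full scaffold of the same height on which $e$ is constant and $c(\kappa,\lambda)$ depends only on the level of the meet of $\kappa$ and $\lambda$.
\end{lemma}

\begin{proof}
The statement is $\Pi_1$, and we prove it by induction on $d$ in $N$.
The case $d=0$ is trivial.
Otherwise keep $m=E(r)$ children $\nu_1<\dots<\nu_m$ of the root.
We thin their subtrees from right to left, writing $\lambda_j$ for the first leaf below $\nu_j$ after thinning.
At $\nu_j$, color each leaf $\lambda$ below $\nu_j$ by the data
\[e(\lambda),\qquad\seq{c(\kappa,\lambda):\kappa\text{ a leaf},\ \kappa<\nu_j},\qquad\seq{c(\lambda,\lambda_l):j<l\leq m}.\]
There are at most $r^{3r}r^{\nu_j}r^m\leq\nu_j^{3\nu_j}$ colors, since $\nu_j\geq m\geq r^{3r}$.
Thin this subtree by applying the induction hypothesis to $c$ and this coloring of its leaves.

Now, if $i<j$ and $\kappa,\lambda$ are remaining leaves below $\nu_i,\nu_j$, then
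\[c(\kappa,\lambda)=c(\kappa,\lambda_j)=c(\lambda_i,\lambda_j).\]
Color each pair $i<j$ by $c(\lambda_i,\lambda_j)$, by $e(\lambda_i)$, and by the function from levels to colors that describes $c$ below $\nu_i$.
This uses at most $r\cdot r^{3r}\cdot r^r\leq r^{5r}$ colors.
Take a homogeneous set of $r+1$ indices and keep the subtrees at the first $r$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:PRA}]
Suppose \Ind{\Sigma_1} does not prove a given $\Pi^0_2$ sentence.
Choose $N$ and $a$ as above so that $N$ has a counterexample to it below $a$.
We build large sets $Z_0\supseteq Z_1\supseteq\cdots$ and let
\[I=\set{x\in N:(\exists n\in\omega)(x\leq\min Z_n)}.\]
We regard $I$ as a second-order structure whose sets are the traces of the finite sets of $N$.
The counterexample persists in $I$, so by Proposition~\ref{P:RKL} it suffices to make $I$ satisfy $\WKL+\RT+\RKL$.
There are three kinds of steps.
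Each is performed infinitely often for each finite object of the relevant kind.

\emph{Finite sets.}
Given $F$ with $|F|<\min Z_n$, take a full scaffold witnessing that $Z_n$ is large.
The subtree at some child of the root spans an interval disjoint from $F$.
Let $Z_{n+1}$ be this subtree.
(If $|F|\geq\min Z_n$, do nothing.)
These steps make $I$ a proper cut in which each $Z_n\cap I$ is cofinal.
They also make $I$ \emph{semiregular}: if $|F|\in I$, then $F\cap I$ is bounded in $I$.
Every semiregular cut satisfies \WKL~\cite[\S IX.3]{Simpson}.

\emph{Colorings.}
Given a finite $2$-coloring of pairs, extended by $0$ where undefined, take a wide scaffold in $Z_n$ by Lemma~\ref{L:Fusion} with trivial $P$.
Apply Lemma~\ref{L:Homog}, and contract to a nonstandard number of levels which all have the same color.
Let $Z_{n+1}$ be the set of leaves.
It is homogeneous, and it is large by (F3).
These steps make $I$ satisfy \RT.

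Before describing the third kind of step, we relate witnesses in $I$ to finite objects.
Fix a finite set $S$ of pairs of strings.
Say that $Y$ \emph{certifies} a binary string $\sigma$ if the code of $\sigma$ is less than $\min Y$ and there is a finite sequence $f$ such that, for all $y<y'$ in $Y$,
\[y\leq|f|,\qquad\ulcorner f\res y\urcorner<y',\qquad(\forall m\leq y)(\seq{\sigma,f\res m}\in S).\]
This relation is $\Sigma_1$ and passes to nonempty subsets of $Y$.

\begin{claim}\label{C:Certify}
If $Y$ certifies $\sigma$ and $Y\cap I$ is cofinal in $I$, then $\sigma$ is witnessed in $I$ with respect to $S\cap I$.
Conversely, if $\sigma$ is witnessed in $I$, then $Z_n$ certifies $\sigma$ for all sufficiently large $n$.
\end{claim}

\begin{proof}
In the first case $f\res y\in I$ for cofinally many $y\in I$, so $f\res I$ is a witness.

Conversely, a witness in $I$ is the restriction of a finite sequence $f$ of length at least $\max Z_0$.
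Color the pairs $y<y'$ from $Z_0$ according to whether $\ulcorner f\res y\urcorner<y'$.
Eventually $Z_n$ is homogeneous.
The inequality then holds throughout $Z_n$, because $f\res\min Z_n\in I$ and $Z_n\cap I$ is cofinal.
By overspill, there is $b\notin I$ such that $\seq{\sigma,f\res m}\in S$ for all $m\leq b$.
The step for $F=\set b$ ensures that eventually $\max Z_n<b$.
Finally, $\min Z_n$ eventually exceeds the code of $\sigma$.
\end{proof}

\emph{Instances of \RKL.}
Given $S$, let $P(r,Y)$ say that $Y$ certifies a string of length at least $r$.
Suppose first that there are a large $Y\subseteq Z_n$ and $r<\min Y$ such that no large subset of $Y$ satisfies $P(r,\cdot)$.
Let $Z_{n+1}=Y$.
Then $r\in I$, and by Claim~\ref{C:Certify} no string of length at least $r$ is witnessed in $I$.
So this instance of \RKL\ holds vacuously.

Otherwise, Lemma~\ref{L:Fusion} gives a wide scaffold in $Z_n$ of nonstandard height $d$ with $2^d\leq a$.
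Choose within $N$, for each nonleaf $\nu$, a string $\sigma_\nu$ of length at least $\nu$ which is certified by $Y_\nu$.
For leaves $\kappa<\lambda$, put
\[c(\kappa,\lambda)=\seq{\sigma_{\nu_\ell}(\kappa):\ell<d},\]
where $\nu_\ell$ is the ancestor of $\lambda$ at level $\ell$ and undefined values are read as $0$.
By Lemma~\ref{L:Homog}, we can thin the scaffold so that the $\ell$-th entry of $c(\kappa,\lambda)$ is a function $\gamma(m,\ell)$ of $\ell$ and the level $m$ of the meet.
By the finite Ramsey theorem, there are $i<2$ and a set $L$ of levels below $d$, of nonstandard size, such that $\gamma(m,\ell)=i$ for all $m<\ell$ in $L$.

Contract to $L$, trim so that each nonleaf $\nu$ has exactly $\nu$ children, and let $Z_{n+1}$ be the set of leaves.
If $\nu$ is a nonleaf of this final scaffold and $\kappa<\nu$ is a leaf, then $\kappa$ branches off at a level in $L$ before $\nu$.
Hence
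\begin{equation}\label{Eq:Hom}
\sigma_\nu(\kappa)=i\qquad\text{for all }\kappa\in Z_{n+1}\text{ with }\kappa<\nu.
\end{equation}

We show that $H=Z_{n+1}\cap I$ and $i$ solve this instance.
Fix $\kappa\in H$.
In the final scaffold, let $F$ be the set of nodes greater than $\kappa$ whose parent is an ancestor of $\kappa$.
Then $|F|\leq\kappa^2\in I$, and the subtrees rooted in $F$ partition the nodes greater than $\kappa$ into successive blocks.
The set $F\cap I$ is nonempty because $H$ is cofinal, so by semiregularity it has a largest element $\nu$.
Every element of $H$ greater than $\nu$ is a descendant of $\nu$.
So $\nu$ is not a leaf, and $Y_\nu\cap I$ is cofinal in $I$.
By Claim~\ref{C:Certify}, $\sigma_\nu$ is witnessed in $I$.
Its length exceeds $\kappa$, and by~\eqref{Eq:Hom} it has value $i$ on $H$ below $\kappa$.
Since $\kappa$ can be taken arbitrarily large in $I$, the instance is solved.

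This proves conservation over \Ind{\Sigma_1}, which is $\Pi^0_2$-conservative over $\mathsf{PRA}$ by Parsons's theorem~\cite[\S IX.3]{Simpson}.
\end{proof}

\section{Conclusion}

The three forms of the product theorem compare as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
&\TYCcl&\TYCmf&\TYC\\\hline
Provable in&\AC{\Sigma^1_1}&\AC{\Sigma^1_2}&\Ztwo\\
Fails in an $\omega$-model of&$\mathsf{ACA}_0^+$&\CA{\Pi^1_1}&each \CA{\Pi^1_k}\\
Implies \WKL&No&No&No\\
Implies \ACA\ over \WKL&No&No&No\\\hline
\end{tabular}
\end{center}
The last entry of the second row follows from Theorem~\ref{T:Z2}, since each \CA{\Pi^1_k} has an $\omega$-model that does not satisfy \Ztwo.
None of the three forms is equivalent to one of the five standard subsystems.

Dorais~\cite{Dorais} asked whether the stable Ramsey theorem $\mathsf{SRT}^2_2$ implies the product theorem for countable spaces.
We have not addressed that implication.
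The reverse implication fails even for the full scheme \TYC, by Theorem~\ref{T:Weak}(a) and the fact that $\mathsf{SRT}^2_2$ yields DNC functions~\cite{HJKLS}.

Two questions about the single sentences remain.

\begin{question}
Does \CA{\Delta^1_1} prove \TYCcl?
\end{question}

\begin{question}
What is the first-order part of $\WKL+\TYCcl$?
\end{question}

\end{document}
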